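\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\hd}{top}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\bi}{\mathbf{i}}
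\newcommand{\bj}{\mathbf{j}}
\newcommand{\m}{\mathfrak{m}}

\title{Coordinates and entropy for spherical objects in affine type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The 2-Calabi--Yau category of an extended Dynkin graph has infinitely many stable spherical objects.
We show that its spherical objects are nevertheless determined by finitely many integer coordinates, on which every element of the affine Artin group acts by a piecewise-linear map with finitely many pieces.

We use the coordinates to prove that the categorical entropy \(h_t\) of every such element is algebraic: the points \((e^t,e^{h_t})\) lie on a plane curve defined over the integers.
This answers a question of Dimitrov, Haiden, Katzarkov, and Kontsevich for the affine Artin group action on the resolution of any Kleinian singularity, and on any projective surface containing an ADE configuration of curves.
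\end{abstract}

\maketitle

\section{Introduction}

This paper constructs a finite-dimensional piecewise-linear model for the action of a simply-laced affine Artin group on spherical objects, and applies it to the dynamics of that action.

Bapat, Deopurkar, and Licata~\cite{BDL} attach to a stability condition \(\tau\) on a 2-Calabi--Yau (2-CY) category a simplicial complex \(\Sigma_\tau\).
A spherical object gives a point of \(\Sigma_\tau\), whose coordinates are the multiplicities of its Harder--Narasimhan factors.
In type \(A\), they show that \(\Sigma_\tau\) is a sphere with a piecewise-linear action of the braid group, and they identify it with a space of projective measured foliations.
Such a model is valuable because it has finitely many coordinates and finitely many linear pieces; for surfaces, this is why stretch factors are algebraic numbers.
They ask what happens in other 2-CY categories.

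Two difficulties arise in affine type.
There are infinitely many stable spherical objects, so Harder--Narasimhan multiplicities give infinitely many coordinates.
And in types \(\widehat E_6\), \(\widehat E_7\), and \(\widehat E_8\), no description of spherical objects as curves on a surface is available.
We avoid both difficulties by using socle filtrations.

Let \(\Gamma\) be an extended Dynkin graph of type \(\widehat A_n\) (\(n \geq 1\)), \(\widehat D_n\), or \(\widehat E_n\), with vertex set \(I\).
Let \(\cC\) be its 2-CY category, realised as complexes over the preprojective algebra with finite-dimensional nilpotent cohomology.
The Artin group \(B\) of \(\Gamma\) acts on \(\cC\) through the spherical twists \(\sigma_i\) in the simple modules \(S_i\).
Fix a sequence \(\bi = (i_1,\dots,i_N)\) that runs through all of \(I\) a certain number of times.
This number depends only on \(\Gamma\), and is specified in \S\ref{sec:loewy}.

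\begin{definition}\label{def:coordinates}
Let \(X\) be a spherical object of \(\cC\).
Set \(M_0 = \bigoplus_n H^n(X)\).
For \(1 \leq r \leq N\), let \(S_{i_r}^{\oplus a_r}\) be the \(S_{i_r}\)-isotypic part of the socle of \(M_{r-1}\), and let \(M_r\) be the quotient of \(M_{r-1}\) by it.
The \emph{coordinate vector} of \(X\) is
\[ a(X) = (a_1,\dots,a_N) \in \Z_{\geq 0}^N. \]
\end{definition}

We call a map \(\R^N \to \R^N\) \emph{integral piecewise-linear} if it is continuous, and \(\R^N\) is covered by finitely many rational polyhedral cones on each of which the map is given by an integer matrix.

\begin{theorem}\label{thm:coordinates}
With the notation above, the following hold.
\begin{enumerate}
\item A spherical object \(X\) of \(\cC\) is determined by \(a(X)\), up to isomorphism and shift.
\item For every \(g \in B\), there is an integral piecewise-linear map \(F_g \colon \R^N \to \R^N\) such that \(a(gX) = F_g(a(X))\) for all spherical objects \(X\).
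\end{enumerate}
\end{theorem}

The two parts are Propositions~\ref{prop:injective} and~\ref{prop:rule}.
Let \(\Lambda\) be the closure of the set of rays \([a(X)]\) in the standard \((N-1)\)-simplex.
By continuity, \(F_gF_h = F_{gh}\) on the cone over \(\Lambda\), so \(B\) acts on \(\Lambda\) by homeomorphisms.
The compact set \(\Lambda\) is our substitute for the sphere of spherical objects.
Theorem~\ref{thm:coordinates} also implies that the number of spherical objects of mass at most \(L\) is bounded by a polynomial in \(L\) (Corollary~\ref{cor:count}).

\subsection{Algebraicity of categorical entropy}
Dimitrov, Haiden, Katzarkov, and Kontsevich~\cite{DHKK} associate to an autoequivalence \(g\) a function \(t \mapsto h_t(g)\), its \emph{categorical entropy}.
In~\cite[\S 4.1]{DHKK} they ask whether its graph is algebraic over \(\Q\) in the coordinates \((e^t,e^{h_t})\).
This can fail for abelian varieties, by recent work of Fan~\cite{Fan}.
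Our main result is that it holds for all elements of \(B\).

\begin{theorem}\label{thm:main}
Let \(g \in B\) act on \(\cC\).
\begin{enumerate}
\item There is a polynomial \(P \in \Z[u^{\pm1}][\lambda]\), monic in \(\lambda\), such that
\[ P\bigl(e^{-t}, e^{h_t(g)}\bigr) = 0 \quad \text{for all } t \in \R. \]
\item The shifting numbers \(\lim_{t \to \pm\infty} h_t(g)/t\) are rational.
\item The number \(\lambda = e^{h_0(g)}\) is an algebraic unit of degree at most \(N\).
If \(\lambda > 1\), then \(F_g(y) = \lambda y\) for some non-zero \(y \in \R^N_{\geq 0}\).
\end{enumerate}
\end{theorem}

The shifting numbers are the invariants studied by Fan and Filip~\cite{FF}.
The vector \(y\) plays the part of an invariant measured foliation.
No hypothesis of irreducibility or positivity is placed on \(g\).

By the McKay correspondence~\cite{KV,Bri}, \(\cC\) is the derived category of the minimal resolution of a Kleinian singularity, with supports on the exceptional locus.
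It therefore embeds in the derived category of any smooth surface that contains the corresponding configuration of curves.
In \S\ref{sec:surfaces} we deduce the following statement about smooth and proper categories.

\begin{corollary}\label{cor:surfaces}
Let \(Y\) be a smooth complex projective surface containing an ADE configuration of \((-2)\)-curves, and let \(\Gamma\) be the corresponding extended Dynkin graph.
Let \(g\) be any product of the twists in the objects \(S_i\), \(i \in I\), and their inverses, acting on \(D^b(Y)\).
Then parts \textup{(1)} and \textup{(2)} of Theorem~\ref{thm:main} hold for the entropy of \(g\) on \(D^b(Y)\), and \(e^{h_0(g)}\) is an algebraic unit.
\end{corollary}

The proof of Theorem~\ref{thm:main} rests on three points.
First, functions on the Kleinian singularity act by scalars on a spherical object.
This bounds the Loewy length of its cohomology, and is the reason that finitely many coordinates suffice.
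Second, if two spherical objects lie on opposite sides of a wall of \(F_g\), then the product of their distances to the wall is at most the dimension of the space of morphisms between them.
For \(g^kX\) and \(g^{k+j}X\), that dimension does not depend on \(k\).
Third, this bound and Poincar\'e recurrence show that a typical long stretch of an orbit visits the linear pieces of \(F_g\) periodically.

\subsection{Earlier work}
For types \(A\) and \(\widehat A\), the dictionary between objects and curves~\cite{KS,GTW} relates \(h_0\) to Thurston's stretch factors, and our coordinates are similar in spirit to those of Dynnikov~\cite{Dyn}.
In rank two, mass growth has been studied with Harder--Narasimhan automata~\cite{BDL2,Heng}.
Growth of Floer ranks for twists in ADE configurations is studied in~\cite{GWX}.
We know of no earlier general result in types \(\widehat D\) and \(\widehat E\).

Several ingredients come from elsewhere.
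The rigidity of the total cohomology of a spherical object is due to Ishii and Uehara~\cite{IU}.
The numbers \(a_r\) are string coordinates on the crystal \(B(\infty)\), in the geometric realisation of Lusztig and Kashiwara--Saito~\cite{KaSa}.
At \(u=1\), Lemma~\ref{lem:local} is a module-theoretic form of the piecewise-linear formulas of Nakashima and Zelevinsky~\cite{NZ}.
Lemma~\ref{lem:twist} is closely related to the work of Baumann and Kamnitzer on reflection functors~\cite{BK} and to Park's braid group action on extended crystals~\cite{Park}.
In cluster theory, Ishibashi and Kano~\cite{IK,Kano} compute entropy under the hypothesis that an orbit settles in a single linear piece, and Cao~\cite{Cao} relates the vanishing of an intersection invariant to sign coherence.

\subsection{Limitations and further questions}
We do not determine the topology of \(\Lambda\); in particular, we do not claim that it is a sphere.
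Our method also stops at affine type.
For a wild graph there is no large centre to bound the Loewy length, although Sections~\ref{sec:action} and~\ref{sec:entropy} use nothing else that is special to affine type.

\begin{question}
Does Theorem~\ref{thm:main}\textup{(1)} hold for the 2-CY category of every finite graph?
\end{question}

We prove periodicity only along typical stretches of an orbit.
This suffices for growth rates, but leaves open a finer question.

\begin{question}
Does the sequence \(a(g^kX)\) eventually satisfy a linear recurrence?
\end{question}

\subsection{Organisation}
Section~\ref{sec:setup} collects background on \(\cC\) and on entropy.
In Section~\ref{sec:coordinates} we show that the coordinates determine a spherical object.
In Section~\ref{sec:action} we construct the maps \(F_g\) and prove the inequality on their walls.
Section~\ref{sec:entropy} contains the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:surfaces}.

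\section{Setup and background}\label{sec:setup}

\subsection{The 2-CY category of an extended Dynkin graph}
We work over \(\C\).
Let \(\Pi\) be the preprojective algebra of \(\Gamma\), graded by path length, and let \(J\) be the ideal generated by the arrows.
By a \emph{module} we mean a finite-dimensional \(\Pi\)-module killed by a power of \(J\).
Modules form an abelian category \(\cA\) with simple objects \(S_i\), \(i \in I\).
Let \(\cC \subset D^b(\Pi)\) be the full subcategory of complexes with cohomology in \(\cA\).
We write \(\Hom^*(X,Y) = \bigoplus_n \Hom(X,Y[n])\) and \(\ext^1 = \dim \Ext^1\).

We use the following standard facts; see~\cite{CBH,KV,Bri}.
\begin{enumerate}
\item The algebra \(\Pi\) is Morita equivalent to \(\C[x,y] \rtimes G\), for the finite subgroup \(G \subset SL_2(\C)\) with McKay graph \(\Gamma\).
It has global dimension \(2\), and it is a finite Cohen--Macaulay module over its centre \(\C[x,y]^G\).
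\item The category \(\cC\) is 2-CY.
In particular, \(\Ext^r(M,M') \cong \Ext^{2-r}(M',M)^*\) naturally in the modules \(M\) and \(M'\).
\item The Euler form is the Cartan form \((-,-)\) on the root lattice, where \([S_i] = \alpha_i\).
We have \(\Ext^1(S_i,S_i) = 0\).
\end{enumerate}

An object \(X\) is \emph{spherical} if \(\Hom^*(X,X)\) is one-dimensional in degrees \(0\) and \(2\) and zero otherwise.
The twist \(\sigma_i\) is defined by the triangle
\begin{equation}\label{eq:twist}
\RHom(S_i,X) \otimes S_i \to X \to \sigma_i X \xrightarrow{+1}.
\end{equation}
The twists are autoequivalences that satisfy the braid relations~\cite{ST}, and \(\sigma_i\) acts on the root lattice as the reflection \(s_i\).

A module \(M\) is \emph{rigid} if \(\Ext^1(M,M) = 0\).
We need the Mukai lemma, in the following form (see~\cite[Lemma 2.7]{HMS} or~\cite[\S 8]{BDL}).

\begin{lemma}\label{lem:mukai}
Let \(0 \to M' \to M \to M'' \to 0\) be an exact sequence of modules with \(\Hom(M',M'') = 0\).
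Then \(\ext^1(M',M') + \ext^1(M'',M'') \leq \ext^1(M,M)\).
\end{lemma}

\subsection{Total cohomology}
For \(X \in \cC\), set \(H(X) = \bigoplus_n H^n(X)\).
The truncation triangles of \(X\) give classes in \(\Ext^2(H^n(X),H^{n-1}(X))\); denote their sum by \(\delta_X \in \Ext^2(H(X),H(X))\).
There is a spectral sequence
\[ E_2^{r,s} = \bigoplus_n \Ext^r(H^n(X),H^{n+s}(Y)) \Longrightarrow \Hom(X,Y[r+s]), \]
concentrated in the columns \(r = 0,1,2\); compare~\cite[\S 3]{IU}.
Its only differential is
\begin{equation}\label{eq:d2}
d_2 \colon \Hom(H(X),H(Y)) \to \Ext^2(H(X),H(Y)), \qquad f \mapsto \delta_Y f - f \delta_X.
\end{equation}
Here we have absorbed signs by rescaling the homogeneous components of the source and the target.
It follows that
\begin{equation}\label{eq:count}
\dim \Hom^*(X,Y) = \dim \ker d_2 + \ext^1(H(X),H(Y)) + \dim \operatorname{coker} d_2.
\end{equation}
Moreover, a homogeneous element of \(\ker d_2\) of degree \(s\) is induced, up to those signs, by a morphism \(X \to Y[s]\).

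\subsection{Entropy}
For a real number \(u > 0\), set
\[ m_u(X) = \sum_n u^n \dim H^n(X). \]
This function is subadditive on exact triangles.
Let \(S = \bigoplus_i S_i\).
Since \(X\) is filtered by shifts of simple modules, every autoequivalence \(g\) satisfies
\begin{equation}\label{eq:submult}
m_u(gX) \leq m_u(gS)\, m_u(X).
\end{equation}
So the limit \(\lambda(u) = \lim_k m_u(g^kS)^{1/k}\) exists.

The entropy \(h_t(g)\) is defined in~\cite{DHKK} as the exponential growth rate of the complexity of \(g^kS\) with respect to the split generator \(S\).
The complexity of \(X\) is the infimum of \(\sum e^{n_jt}\) over all filtrations of objects \(X \oplus X'\) with factors \(S[n_j]\).
For \(u = e^{-t}\), it lies between \(m_u(X)/|I|\) and \(m_u(X)\).
Hence, as in~\cite{Ikeda},
\begin{equation}\label{eq:entropy}
e^{h_t(g)} = \lambda(e^{-t}).
\end{equation}
The function \(h_t(g)\) is finite, by~\eqref{eq:submult} applied to \(g\) and \(g^{-1}\).
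It is a limit of convex functions, and is therefore continuous.

\section{Coordinates on spherical objects}\label{sec:coordinates}

In this section we prove the first part of Theorem~\ref{thm:coordinates}.

\subsection{Rigidity and Loewy length}\label{sec:loewy}
Let \(\m\) be the ideal of elements of positive degree in the centre of \(\Pi\).
The graded algebra \(\Pi/\m\Pi\) is finite-dimensional, so we may fix \(\ell\) with \(J^\ell \subset \m\Pi\).

\begin{lemma}\label{lem:rigid}
Let \(X\) be spherical, and set \(M = H(X)\).
\begin{enumerate}
\item The module \(M\) is rigid, and the only endomorphisms of \(M\) that commute with \(\delta_X\) are the scalars.
\item We have \(J^\ell M = 0\).
\end{enumerate}
\end{lemma}
\begin{proof}
Take \(Y = X\) in~\eqref{eq:d2}.
The source and target of \(d_2\) have the same dimension by the 2-CY property, and the kernel contains the identity.
So the kernel and the cokernel are both non-zero.
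The left side of~\eqref{eq:count} is \(2\), which gives (1).

An element \(z \in \m\) is central, so it defines an endomorphism of the complex \(X\).
In \(\cC\), this endomorphism is a scalar.
It acts nilpotently on \(M\), so the scalar is zero.
Thus \(\m M = 0\), which gives (2).
\end{proof}

We now fix the sequence \(\bi\) of Definition~\ref{def:coordinates}: it consists of \(\ell\) repetitions of a list of all the vertices.
Thus \(N = \ell\,|I|\).

\subsection{Removing socles and tops}
Let \(\soc_i M\) be the largest submodule of \(M\) that is a sum of copies of \(S_i\), and let \(\hd_i M\) be the largest such quotient.
Define additive functors on \(\cA\) by
\[ p_iM = M/\soc_i M, \qquad q_iM = \ker(M \to \hd_i M). \]
Then \(q_iM = I_iM\), where \(I_i = \Pi(1-e_i)\Pi\) is the annihilator of \(S_i\).
Note that \(I_i^2 = I_i\).

\begin{lemma}\label{lem:pq}
Let \(M\) be a module.
\begin{enumerate}
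\item We have \(p_iq_jM \cong q_jp_iM\) for all \(i,j \in I\).
\item If \(\Phi\) is a composite of the functors \(p_i\) and \(q_j\), then \(\ext^1(\Phi M,\Phi M) \leq \ext^1(M,M)\).
\item If \(J^\ell M = 0\), then \(p_{i_N} \cdots p_{i_1}M = 0\) and \(q_{i_N} \cdots q_{i_1}M = 0\).
\end{enumerate}
\end{lemma}
\begin{proof}
Both sides of (1) are \(I_jM/(I_jM \cap \soc_i M)\).
Since \(S_i\) has no self-extensions, we have \(\Hom(S_i,p_iM) = 0\) and \(\Hom(q_iM,S_i) = 0\).
So (2) follows from Lemma~\ref{lem:mukai}.
Applying all the \(p_i\) once gives a quotient of \(M/\soc M\), and applying all the \(q_i\) once gives a submodule of \(JM\).
Either operation lowers the Loewy length of a non-zero module, which proves (3).
\end{proof}

In particular, the entries of \(a(X)\) add up to \(\dim H(X)\).

\subsection{Recovering an object from its coordinates}

\begin{proposition}\label{prop:injective}
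If \(X\) and \(Y\) are spherical and \(a(X) = a(Y)\), then \(X\) is isomorphic to a shift of \(Y\).
\end{proposition}
\begin{proof}
We first recover the total cohomology.
Let \(M_r\) and \(M'_r\) be the modules of Definition~\ref{def:coordinates} for \(X\) and \(Y\).
By Lemmas~\ref{lem:rigid} and~\ref{lem:pq}, they are rigid, and \(M_N = M'_N = 0\).
Suppose that \(M_r \cong M'_r\).
Then \(M_{r-1}\) and \(M'_{r-1}\) both occur in the family of extensions parametrised by the vector space \(\Ext^1(M_r,S_{i_r}^{\oplus a_r})\).
A rigid module has an open orbit in the module variety, so each of them occurs on a non-empty Zariski open subset of this vector space.
These subsets meet, so \(M_{r-1} \cong M'_{r-1}\).
By descending induction, we may identify \(H(X)\) and \(H(Y)\) with a single ungraded module \(M\).

Next we recover \(\delta\).
The group \(\Aut(M)\) acts by conjugation on \(\Ext^2(M,M) \cong \End(M)^*\), and preserves the hyperplane \(W\) of functionals that vanish on the identity.
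The class \(\delta_X\) lies in \(W\), because it lowers the cohomological degree.
The tangent space to its orbit is the image of \(d_2\), which has dimension \(\dim \End(M) - 1\) by Lemma~\ref{lem:rigid}.
So the orbit of \(\delta_X\) is open in \(W\).
The same is true of \(\delta_Y\), so the two orbits coincide.
After changing the identification, we may assume that \(\delta_X = \delta_Y = \delta\).

Finally we recover the grading.
Let \(\rho_X \in \End(M)\) act on \(H^n(X)\) as the scalar \(n\), and define \(\rho_Y\) similarly.
Both satisfy \(\delta\rho - \rho\delta = \delta\).
(This is the equation for the principal element of a Frobenius Lie algebra.)
So \(\rho_Y - \rho_X\) commutes with \(\delta\), and is a scalar \(s\) by Lemma~\ref{lem:rigid}.
The identity of \(M\) is now a homogeneous element of degree \(s\) in the kernel of~\eqref{eq:d2}.
It lifts to a morphism \(X \to Y[s]\), which is an isomorphism on cohomology.
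\end{proof}

\begin{corollary}\label{cor:count}
Let \(\tau\) be a stability condition on \(\cC\) with heart \(\cA\).
Up to shift, the number of spherical objects of \(\tau\)-mass at most \(L\) is \(O(L^N)\).
\end{corollary}
\begin{proof}
The central charges of the \(S_i\) lie in a strictly convex cone.
So the mass of \(X\) is at least a fixed positive multiple of \(\dim H(X)\), which is the sum of the entries of \(a(X)\).
\end{proof}

\section{The piecewise-linear action}\label{sec:action}

In this section we compute how the coordinates change under a twist.
Since we want \(h_t\) for all \(t\), we keep track of cohomological degrees.

\subsection{Graded dimensions and rules}
Let \(\LL = \Z[u^{\pm1}]\), and write \(\bar f = f(1)\) for \(f \in \LL\).
A \emph{graded module} is a finite direct sum \(M = \bigoplus_n M^n\) of modules; the main example is \(H(X)\).
It is \emph{rigid} if the whole direct sum is rigid.
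We apply additive functors degree by degree, and set
\[ \dim_u M = \sum_n u^n \dim M^n \in \LL, \qquad d(M) = \sum_n u^n\,[M^n] \in \LL^I. \]
Using graded dimensions in Definition~\ref{def:coordinates} gives a vector \(a_u(X) \in \LL^N\).
It specialises to \(a(X)\) at \(u=1\), and its entries add up to \(m_u(X)\).

\begin{definition}
A \emph{rule} with input \(a \in \LL^n\) consists of \(\LL\)-linear forms
\[ f_r = f_r(a,v_1,\dots,v_{r-1}), \qquad 1 \leq r \leq w, \]
called \emph{walls}, together with an \(\LL\)-linear map of \((a,v_1,\dots,v_w)\), called the \emph{output}.
We evaluate a rule by successively setting \(v_r = f_r\) if \(\bar f_r > 0\), and \(v_r = 0\) otherwise.
\end{definition}

Rules can be composed.
At \(u=1\), a rule sets \(v_r = \max(0,f_r)\).
This makes sense for real inputs, and defines an integral piecewise-linear map.

A \emph{branch} of a rule is a sign vector \(\varepsilon \in \{+,-\}^w\).
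Setting \(v_r = f_r\) when \(\varepsilon_r = +\), and \(v_r = 0\) when \(\varepsilon_r = -\), turns the output into an \(\LL\)-linear function of the input.
We denote its matrix by \(A_\varepsilon(u)\).

\subsection{Converting socles to tops}
For a graded module \(M\), let \(\kappa_i(M) \in \LL\) be the graded multiplicity of \(S_i\) as a direct summand of \(M\).
Equivalently, it is the graded rank of the natural map \(\soc_i M \to \hd_i M\).
Set
\[ \phi_i(M) = \kappa_i(M) - \dim_u \Ext^1(S_i,M). \]
For any two graded modules, we clearly have
\begin{equation}\label{eq:product}
\overline{\kappa_i(M)} \cdot \ext^1(S_i,M') \leq \ext^1(M,M').
\end{equation}
All the walls that we meet will be of the form \(\phi_i\).

\begin{lemma}\label{lem:local}
Let \(M\) be a graded module, and let \(i,j \in I\).
\begin{enumerate}
\item The vector \(d(M) - d(p_iM) - d(q_jM) + d(q_jp_iM)\) equals \(\kappa_i(M)\alpha_i\) if \(i = j\), and is zero otherwise.
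\item We have \(\phi_i(M) = (\alpha_i,d(M)) - \dim_u M + \dim_u q_ip_iM\).
\item Suppose that \(M\) is rigid.
If \(\overline{\phi_i(M)} \geq 0\), then \(\kappa_i(M) = \phi_i(M)\).
If \(\overline{\phi_i(M)} \leq 0\), then \(\kappa_i(M) = 0\).
\end{enumerate}
\end{lemma}
\begin{proof}
The vector in (1) is \(d(\hd_j M) - d(\hd_j p_iM)\), and \(\hd_j p_iM\) is the cokernel of \(\soc_i M \to \hd_j M\).
This proves (1).
It also shows that
\[ \dim_u M - \dim_u q_ip_iM = \dim_u \soc_i M + \dim_u \hd_i M - \kappa_i(M). \]
By the 2-CY property, the Euler form is given by
\[ (\alpha_i,d(M)) = \dim_u \soc_i M + \dim_u \hd_i M - \dim_u \Ext^1(S_i,M). \]
Subtracting gives (2).
If \(M\) is rigid, then~\eqref{eq:product} shows that at least one of \(\kappa_i(M)\) and \(\Ext^1(S_i,M)\) vanishes.
This gives (3).
\end{proof}

Let \(\bj = (j_1,\dots,j_L)\) be any sequence of vertices.
The \emph{socle string} of \(M\) along \(\bj\) is the list of the vectors \(d(p_{j_r} \cdots p_{j_1}M)\) for \(0 \leq r \leq L\).
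The \emph{top string} is defined in the same way, with \(q\) in place of \(p\).
A string is \emph{complete} if its last entry is zero.
The socle string of \(H(X)\) along \(\bi\) is complete, so it and \(a_u(X)\) are linear functions of each other.

\begin{lemma}\label{lem:convert}
Let \(\bj\) and \(\bj'\) be sequences of vertices.
There is a rule that outputs the top string along \(\bj'\) of any rigid graded module \(M\), given a complete socle string of \(M\) along \(\bj\).
Each wall of the rule evaluates to \(\phi_i(\Phi M)\), for a vertex \(i\) and a composite \(\Phi\) of functors \(p\) and \(q\), both independent of \(M\).
The same holds with socles and tops exchanged.
\end{lemma}
\begin{proof}
Consider the grid of modules
\[ M_{r,s} = p_{j_r} \cdots p_{j_1}\, q_{j'_s} \cdots q_{j'_1} M. \]
By Lemma~\ref{lem:pq}, they are rigid, and \(M_{r,s+1} \cong q_{j'_{s+1}}M_{r,s}\).
We are given the vectors \(d(M_{r,0})\), and we know that \(M_{L,s} = 0\) for all \(s\), where \(L\) is the length of \(\bj\).

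Apply Lemma~\ref{lem:local} to \(M_{r,s}\).
It computes \(d(M_{r,s+1})\) from the three vectors \(d(M_{r,s})\), \(d(M_{r+1,s})\), and \(d(M_{r+1,s+1})\).
The computation is linear if \(j_{r+1} \neq j'_{s+1}\).
Otherwise, it is a rule with the single wall \(\phi_{j_{r+1}}(M_{r,s})\).
We fill in the grid by ascending induction on \(s\) and, for each \(s\), descending induction on \(r\).
The vectors \(d(M_{0,s})\) are the required output.

For the last assertion, solve the same relation for \(d(M_{r+1,s})\), and exchange the roles of \(r\) and \(s\).
\end{proof}

\subsection{The effect of a twist}

\begin{lemma}\label{lem:twist}
Let \(X \in \cC\), and set \(M = H(X)\) and \(M' = H(\sigma_iX)\).
Then
\[ \dim_u \soc_i M' = u \dim_u \hd_i M, \qquad d(p_iM') = s_i\, d(q_iM), \qquad q_ip_iM' \cong p_iq_iM. \]
\end{lemma}
\begin{proof}
Let \(V\) be a module.
By~\eqref{eq:twist}, the complex \(\sigma_iV\) has cohomology only in degrees \(0\) and \(1\).
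We have \(H^1(\sigma_iV) \cong \Ext^2(S_i,V) \otimes S_i \cong \hd_i V\), and \(V^\sharp = H^0(\sigma_iV)\) sits in an exact sequence
\[ 0 \to p_iV \to V^\sharp \to \Ext^1(S_i,V) \otimes S_i \to 0. \]
We record three properties of \(V^\sharp\).
The sequence and the identity \(I_i^2 = I_i\) give \(q_iV^\sharp = q_ip_iV\).
The equality \([\sigma_iV] = s_i[V]\) gives \([V^\sharp] = s_i[V] + [\hd_i V] = s_i[q_iV]\).
And since \(\sigma_i^{-1}S_i = S_i[1]\), we have
\[ \Hom(S_i,V^\sharp) = \Hom(S_i,\sigma_iV) = \Hom(S_i[1],V) = 0. \]

Now apply \(\sigma_i\) to the truncation triangles of \(X\).
We get exact sequences
\[ 0 \to \hd_i H^{n-1}(X) \to H^n(\sigma_iX) \to H^n(X)^\sharp \to 0. \]
By the third property, the submodule here is \(\soc_i H^n(\sigma_iX)\), and so the quotient is \(p_iH^n(\sigma_iX)\).
The lemma follows from the first two properties.
\end{proof}

For a real number \(x\), write \(x_+ = \max(0,x)\) and \(x_- = \max(0,-x)\).

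\begin{proposition}\label{prop:rule}
Let \(g \in B\).
There is a rule that outputs \(a_u(gX)\) on input \(a_u(X)\), for every spherical object \(X\).
Its walls \(f_1(X),\dots,f_w(X)\) have the following properties.
\begin{enumerate}
\item If \(\bar f_r(X) = 0\), then \(f_r(X) = 0\).
\item For all spherical objects \(X\) and \(Y\), we have
\begin{equation}\label{eq:wall}
\bar f_r(X)_+ \cdot \bar f_r(Y)_- \leq \dim \Hom^*(X,Y).
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
The right side of~\eqref{eq:wall} is invariant under autoequivalences.
By composing rules, we may therefore assume that \(g = \sigma_i^{\pm1}\).

Use the notation of Lemma~\ref{lem:twist} for a spherical object \(X\), and set \(K = p_iq_iM \cong q_ip_iM'\).
Consider the five graded modules
\[ M, \qquad q_iM, \qquad K, \qquad p_iM', \qquad M'. \]
Each is rigid and killed by \(J^\ell\).
So its socle and top strings, along \(\bi\) and along the longer sequence \((i,\bi)\), are complete.
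By Lemma~\ref{lem:convert}, rules convert any of these four strings into any other.

For each pair of neighbours in the list, one is obtained from the other by applying \(p_i\) or \(q_i\).
A suitable string of the larger module along \((i,\bi)\) then consists of its vector \(d\), followed by the corresponding string of the smaller module along \(\bi\).
We can therefore pass from the larger module to the smaller one by deleting an entry.
We can also pass from the smaller to the larger, provided we know the vector \(d\) of the larger.

Starting from \(M\), we pass to \(q_iM\) and then to \(K\).
Lemma~\ref{lem:twist} expresses \(d(p_iM')\) and \(d(M')\) as \(\LL\)-linear functions of \(d(M)\) and \(d(q_iM)\), so we can continue to \(p_iM'\) and \(M'\).
This is the rule for \(\sigma_i\).
The same lemma expresses \(d(q_iM)\) and \(d(M)\) as \(\LL\)-linear functions of \(d(M')\) and \(d(p_iM')\).
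Traversing the list backwards gives the rule for \(\sigma_i^{-1}\).

In both cases, each wall has the form \(f(X) = \phi_j(\Phi H(hX))\), where \(h \in \{1,g\}\) and \(\Phi\) is a composite of functors \(p\) and \(q\).
Property (1) follows from Lemma~\ref{lem:local}(3).
For (2), set \(V = H(hX)\) and \(V' = H(hY)\).
By~\eqref{eq:product},
\[ \bar f(X)_+ \cdot \bar f(Y)_- \leq \ext^1(\Phi V,\Phi V'). \]
The modules \(V\) and \(V'\) are rigid, and \(\ext^1\) is symmetric.
So Lemma~\ref{lem:pq}(2), applied to \(V \oplus V'\), gives \(\ext^1(\Phi V,\Phi V') \leq \ext^1(V,V')\).
By~\eqref{eq:count}, this is at most \(\dim \Hom^*(hX,hY) = \dim \Hom^*(X,Y)\).
\end{proof}

We define \(F_g\) to be the specialisation of this rule at \(u = 1\).
This completes the proof of Theorem~\ref{thm:coordinates}.

Say that a branch \(\varepsilon\) is \emph{valid} for \(X\) if \(\varepsilon_r \bar f_r(X) \geq 0\) for all \(r\).
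By Proposition~\ref{prop:rule}(1),
\begin{equation}\label{eq:valid}
a_u(gX) = A_\varepsilon(u)\, a_u(X) \quad \text{for every branch } \varepsilon \text{ that is valid for } X.
\end{equation}
Note that validity is tested at \(u=1\), whereas the conclusion holds for all \(u\).

\section{Algebraicity of entropy}\label{sec:entropy}

Fix \(g \in B\) and a rule as in Proposition~\ref{prop:rule}.
We look for long stretches of the orbits \(g^kS_i\) on which the branches are periodic and the growth rate is maximal.
We find them by showing that each property holds almost everywhere for a suitable invariant measure.

\subsection{Limits of orbits}
Let \(\overline\Z = \Z \cup \{\pm\infty\}\).
For each \(k \geq 0\), record the numbers
\[ \bar f_r(g^kS_i) \in \overline\Z \qquad \text{and} \qquad \log \frac{m_u(g^{k+1}S_i)}{m_u(g^kS_i)}, \]
for all \(i \in I\), all walls \(r\), and all rational \(u > 0\).
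By~\eqref{eq:submult}, the second number lies in a compact interval that depends only on \(u\).
So the record at time \(k\) is a point of a compact metrisable space \(\mathfrak{A}\), and the sequence of all records is a point \(\omega^0 \in \mathfrak{A}^{\Z_{\geq 0}}\).
For any \(\omega \in \mathfrak{A}^{\Z_{\geq 0}}\), we denote its two kinds of coordinates at time \(j\) by \(f_r^i(\omega,j)\) and \(b_u^i(\omega,j)\).

Let \(\theta\) be the shift, and let \(\Omega\) be the set of limit points of \(\theta^k\omega^0\) as \(k \to \infty\).
Choose a sequence \(K \to \infty\) along which the uniform probability measures on \(\omega^0,\theta\omega^0,\dots,\theta^{K-1}\omega^0\) converge weakly.
The limit \(\mu\) is a \(\theta\)-invariant probability measure on \(\Omega\).

\begin{lemma}\label{lem:growth}
For every rational \(u > 0\), there is an \(i \in I\) such that, for \(\mu\)-almost every \(\omega\),
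\[ \lim_{n \to \infty} \frac1n \sum_{j<n} b_u^i(\omega,j) = \log \lambda(u). \]
\end{lemma}
\begin{proof}
By weak convergence and telescoping, for each \(i\) we have
\[ \int b_u^i(\omega,0)\, d\mu = \lim_K \frac1K \log m_u(g^KS_i). \]
The largest of these numbers is \(\log\lambda(u)\); choose \(i\) attaining it.
By Birkhoff's ergodic theorem, the limit in the statement exists almost everywhere, and its integral is \(\log\lambda(u)\).
On the other hand,~\eqref{eq:submult} gives \(\sum_{j<n} b_u^i(\omega,j) \leq \log m_u(g^nS)\) for every \(\omega \in \Omega\).
So the limit never exceeds \(\log\lambda(u)\), and must equal it almost everywhere.
\end{proof}

\begin{lemma}\label{lem:periodic}
Let \(i \in I\).
For \(\mu\)-almost every \(\omega\), there is a periodic sequence of branches \(\varepsilon(0),\varepsilon(1),\dots\) such that
\[ \varepsilon_r(j)\, f_r^i(\omega,j) \geq 0 \quad \text{for all } r \text{ and all } j \geq 0. \]
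\end{lemma}
\begin{proof}
Given \(\omega \in \Omega\), divide the walls into three sets.
Let \(W_+\) consist of those \(r\) for which \(f_r^i(\omega,j) \geq 0\) for all \(j\).
Let \(W_-\) consist of the other \(r\) for which \(f_r^i(\omega,j) \leq 0\) for all \(j\).
Let \(W_0\) consist of the remaining walls, each of which takes both a positive and a negative value.

We first claim that walls in \(W_0\) take only finite values.
By~\eqref{eq:wall}, for all \(k\) we have
\[ \bar f_r(g^{k+j}S_i)_+ \cdot \bar f_r(g^{k+j'}S_i)_- \leq \dim \Hom^*(g^jS_i,g^{j'}S_i). \]
The right side does not depend on \(k\), and the values are integers.
So in the limit, a wall that takes a negative value cannot take the value \(+\infty\), and a wall that takes a positive value cannot take the value \(-\infty\).
This proves the claim.
Set
\[ \psi_j = (f_r^i(\omega,j))_{r \in W_0} \in \Z^{W_0}. \]

We next claim that \(\psi_{j+N}\) is a function of \((\psi_j,\dots,\psi_{j+N-1})\), and that the function depends only on the partition \((W_+,W_-,W_0)\).
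Specialise the rule at \(u=1\), and substitute \(v_r = f_r\) for \(r \in W_+\) and \(v_r = 0\) for \(r \in W_-\).
Let \(x_k = a(g^kS_i)\), let \(\varphi_k = (\bar f_r(g^kS_i))_{r \in W_0}\), and let \(z_k = (\varphi_k)_+\), taken entry by entry.
At any time \(k\) at which the walls in \(W_\pm\) have the indicated weak signs, we have
\[ x_{k+1} = Ax_k + Ez_k, \qquad \varphi_k = Cx_k + Dz_k. \]
Here the matrices \(A,E,C,D\) depend only on the partition, and \(D\) is strictly lower triangular.
Suppose that these equations hold at the times \(k,\dots,k+N\).
By the Cayley--Hamilton theorem for \(A\), the vector \(Cx_{k+N}\) is a fixed linear function of the vectors \(z_{k+j}\) and \(Cx_{k+j} = \varphi_{k+j} - Dz_{k+j}\), for \(0 \leq j < N\).
Since \(D\) is strictly triangular, the equation
\[ \varphi_{k+N} = Cx_{k+N} + D(\varphi_{k+N})_+ \]
then determines \(\varphi_{k+N}\).
Now let \(\theta^k\omega^0\) approach \(\omega\).
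On any fixed finite interval of times \(j\), the walls in \(W_\pm\) eventually have the indicated weak signs, and \(\varphi_{k+j} = \psi_j\).
This proves the second claim.

Partition \(\Omega\) according to the data \((W_+,W_-,W_0,\psi_0,\dots,\psi_{N-1})\).
This partition is measurable and, by the first claim, countable.
By Poincar\'e recurrence, almost every \(\omega\) returns to its own cell at some time \(\pi > 0\).
By the second claim, the sequence \(\psi_j\) then has period \(\pi\).
Take \(\varepsilon_r(j) = \pm\) for \(r \in W_\pm\).
For \(r \in W_0\), take \(\varepsilon_r(j)\) to be the sign of \(f_r^i(\omega,j)\), counting zero as positive.
\end{proof}

\subsection{Proof of the main theorem}
Fix a point \(\omega \in \Omega\) that satisfies the conclusion of Lemma~\ref{lem:growth} for all rational \(u > 0\), and that of Lemma~\ref{lem:periodic} for all \(i\).
Such a point exists because there are only countably many conditions.
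Choose \(k_\nu \to \infty\) with \(\theta^{k_\nu}\omega^0 \to \omega\).
We write \(\|\cdot\|\) for the \(\ell^1\)-norm on \(\R^N\).

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(1)} and \textup{(2)}]
Let \(\pi\) be a common period of the sequences of branches.
For each \(i\), use its sequence to define
\[ T_i(u) = A_{\varepsilon(\pi-1)}(u) \cdots A_{\varepsilon(0)}(u), \]
an \(N \times N\) matrix over \(\LL\).
For fixed \(j\) and all large \(\nu\), the branch \(\varepsilon(j)\) is valid for \(g^{k_\nu+j}S_i\).
By~\eqref{eq:valid}, for fixed \(n\) and all large \(\nu\) we have
\[ a_u(g^{k_\nu+n\pi}S_i) = T_i(u)^n\, a_u(g^{k_\nu}S_i). \]

Now give \(u\) a positive rational value, and choose \(i\) as in Lemma~\ref{lem:growth}.
Let \(y\) be a limit point of the unit vectors \(a_u(g^{k_\nu}S_i)/m_u(g^{k_\nu}S_i)\).
Then
\[ \log \|T_i(u)^n y\| = \sum_{j<n\pi} b_u^i(\omega,j), \]
and so \(\|T_i(u)^ny\|^{1/n} \to \lambda(u)^\pi\).
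Hence \(\lambda(u)^\pi\) is the absolute value of an eigenvalue of the real matrix \(T_i(u)\).
It follows that \(\lambda(u)^{2\pi}\) is an eigenvalue of \(T_i(u) \otimes T_i(u)\).
Set
\[ P(u,\lambda) = \prod_{i \in I} \det\bigl(\lambda^{2\pi} - T_i(u) \otimes T_i(u)\bigr). \]
We have shown that \(P(u,\lambda(u)) = 0\) for all rational \(u > 0\).
By continuity, this holds for all real \(u > 0\).
In view of~\eqref{eq:entropy}, we have proved (1).

A continuous root of \(P\) agrees with a single Puiseux series near \(u = 0\), and also near \(u = \infty\).
The leading exponents of these series are rational, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(3)}]
We may assume that \(\lambda = \lambda(1) > 1\).
Choose \(i\) as in Lemma~\ref{lem:growth} for \(u=1\), and set \(x_k = a(g^kS_i)\).
The integer vectors \(x_k\) are unbounded and satisfy \(x_{k+1} = F_g(x_k)\).
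So they are distinct, and \(\|x_k\| \to \infty\).
Let \(y_0\) be a limit point of \(x_{k_\nu}/\|x_{k_\nu}\|\), and set \(y_j = F_g^j(y_0)\).
By Lemma~\ref{lem:growth}, we have \(\|y_j\|^{1/j} \to \lambda\).

Regard each \(\bar f_r\) as a continuous, positively homogeneous function on \(\R^N\).
Apply~\eqref{eq:wall} to \(g^{k_\nu+j}S_i\) and \(g^{k_\nu+j'}S_i\), and divide by \(\|x_{k_\nu}\|^2\).
In the limit, we get
\[ \bar f_r(y_j)_+ \cdot \bar f_r(y_{j'})_- = 0 \quad \text{for all } j,j' \geq 0. \]
So there is a single branch \(\varepsilon\) with \(\varepsilon_r \bar f_r(y_j) \geq 0\) for all \(r\) and \(j\).
These inequalities, imposed for all \(r\), define a closed convex cone on which \(F_g\) is given by the integer matrix \(A = A_\varepsilon(1)\).

Let \(\mathcal{K}\) be the closed convex cone generated by the \(y_j\).
It lies in \(\R^N_{\geq 0}\), it is preserved by \(A\), and \(F_g = A\) on it.
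The spectral radius of \(A\) on the span of \(\mathcal{K}\) is \(\lambda\).
By the Perron--Frobenius theorem for cones, there is a non-zero \(y \in \mathcal{K}\) with \(F_g(y) = Ay = \lambda y\).
In particular, \(\lambda\) is an algebraic integer of degree at most \(N\).

The same argument, applied to the walls of the rule for \(g^{-1}\), gives an integer matrix \(A'\) with \(A'y_{j+1} = y_j\) for all \(j\).
Then \(A'A\) is the identity on the span of \(\mathcal{K}\), and so \(A'y = \lambda^{-1}y\).
Thus \(\lambda^{-1}\) is also an algebraic integer.
\end{proof}

\begin{remark}
Let \(I' \subset I\), and suppose that \(g\) is a product of the \(\sigma_i^{\pm1}\) with \(i \in I'\).
Using only the orbits of the \(S_i\) with \(i \in I'\), the proof gives the same conclusions for the entropy of \(g\) on the subcategory that they generate.
So Theorem~\ref{thm:main} includes the 2-CY categories of Dynkin graphs.
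\end{remark}

\subsection{Projective surfaces}\label{sec:surfaces}
Let \(Y\) be as in Corollary~\ref{cor:surfaces}, and let \(Z \subset Y\) be the configuration of curves.
The formal neighbourhood of \(Z\) is isomorphic to that of the exceptional locus in the minimal resolution of \(\C^2/G\).
So the McKay correspondence identifies \(\cC\) with the subcategory of \(D^b(Y)\) of complexes supported on \(Z\).

\begin{proof}[Proof of Corollary~\ref{cor:surfaces}]
Write \(h_t\) for the entropy of \(g\) on \(\cC\), and \(h_t^Y\) for its entropy on \(D^b(Y)\).
By Theorem~\ref{thm:main}, it suffices to show that \(h_t^Y = \max(0,h_t)\).
Set \(u = e^{-t}\), and let \(E\) be a split generator of \(D^b(Y)\).

By~\eqref{eq:twist}, the object \(gE\) has a filtration whose factors are \(E\) and finitely many objects of \(\cC\).
Iterating, we find that the complexity of \(g^kE\) with respect to \(E\) is at most \(1 + c\sum_{j<k} m_u(g^jS)\), for a constant \(c\).
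Hence \(h_t^Y \leq \max(0,h_t)\).

For the reverse inequality, let \(V\) and \(V'\) be any objects of \(D^b(Y)\).
By subadditivity, the exponential growth rate in \(k\) of
\[ \sum_n u^n \dim \Hom(V,g^kV'[n]) \]
is at most \(h_t^Y\).
Taking \(V = V'\) to be the structure sheaf of a point outside \(Z\) gives \(h_t^Y \geq 0\).

Next, let \(z_1,z_2 \in \m\) be a homogeneous system of parameters, and take \(V = \Pi/(z_1,z_2)\Pi \in \cA\).
Since \(\Pi\) is Cohen--Macaulay, the Koszul complex on \(z_1,z_2\) is a projective resolution of \(V\).
If \(X\) is spherical, then \(z_1\) and \(z_2\) act by zero on \(H(X)\), by the proof of Lemma~\ref{lem:rigid}.
So \(\Hom^*(V,X)\) is computed by a spectral sequence whose second page has the three columns \(H(X)\), \(H(X)^{\oplus 2}\), and \(H(X)\).
The middle column survives, and so
\[ \dim \Hom(V,X[n+1]) \geq 2\dim H^n(X). \]
Applying this to the objects \(X = g^kS_i\) gives \(h_t^Y \geq h_t\).
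\end{proof}

\begin{thebibliography}{99}

\bibitem{BDL}
A.~Bapat, A.~Deopurkar, and A.~M. Licata, \emph{A sphere of spherical objects}, arXiv preprint, September 2025.

\bibitem{BDL2}
A.~Bapat, A.~Deopurkar, and A.~M. Licata, \emph{A Thurston compactification of the space of stability conditions}, arXiv:2011.07908.

\bibitem{BK}
P.~Baumann and J.~Kamnitzer, \emph{Preprojective algebras and MV polytopes}, Represent. Theory 16 (2012).

\bibitem{Bri}
T.~Bridgeland, \emph{Stability conditions and Kleinian singularities}, Int. Math. Res. Not. (2009).

\bibitem{Cao}
P.~Cao, \emph{F-invariant in cluster algebras}, arXiv:2306.11438.

\bibitem{CBH}
W.~Crawley-Boevey and M.~P. Holland, \emph{Noncommutative deformations of Kleinian singularities}, Duke Math. J. 92 (1998).

\bibitem{DHKK}
G.~Dimitrov, F.~Haiden, L.~Katzarkov, and M.~Kontsevich, \emph{Dynamical systems and categories}, Contemp. Math. 621 (2014).

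\bibitem{Dyn}
I.~A. Dynnikov, \emph{On a Yang--Baxter map and the Dehornoy ordering}, Russian Math. Surveys 57 (2002).

\bibitem{Fan}
Y.-W. Fan, \emph{Categorical dynamics of abelian varieties}, arXiv:2610.02807.

\bibitem{FF}
Y.-W. Fan and S.~Filip, \emph{Asymptotic shifting numbers in triangulated categories}, Adv. Math. 428 (2023).

\bibitem{GTW}
A.~Gadbled, A.-L. Thiel, and E.~Wagner, \emph{Categorical action of the extended braid group of affine type \(A\)}, Commun. Contemp. Math. 19 (2017).

\bibitem{GWX}
W.~Gong, Z.~W. Wang, and J.~Xue, \emph{Dynkin plumbing, Dehn twists and entropy production}, arXiv:2611.39272.

\bibitem{Heng}
E.~Heng, \emph{Categorification and dynamics in generalised braid groups}, PhD thesis, Australian National University, 2022.

\bibitem{HMS}
D.~Huybrechts, E.~Macr\`i, and P.~Stellari, \emph{Stability conditions for generic K3 categories}, Compos. Math. 144 (2008).

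\bibitem{Ikeda}
A.~Ikeda, \emph{Mass growth of objects and categorical entropy}, Nagoya Math. J. 244 (2021).

\bibitem{IK}
T.~Ishibashi and S.~Kano, \emph{Algebraic entropy of sign-stable mutation loops}, arXiv:1911.07587.

\bibitem{IU}
A.~Ishii and H.~Uehara, \emph{Autoequivalences of derived categories on the minimal resolutions of \(A_n\)-singularities on surfaces}, J. Differential Geom. 71 (2005).

\bibitem{Kano}
S.~Kano, \emph{Categorical dynamical systems arising from sign-stable mutation loops}, arXiv:2105.08332.

\bibitem{KV}
M.~Kapranov and E.~Vasserot, \emph{Kleinian singularities, derived categories and Hall algebras}, Math. Ann. 316 (2000).

\bibitem{KaSa}
M.~Kashiwara and Y.~Saito, \emph{Geometric construction of crystal bases}, Duke Math. J. 89 (1997).

\bibitem{KS}
M.~Khovanov and P.~Seidel, \emph{Quivers, Floer cohomology, and braid group actions}, J. Amer. Math. Soc. 15 (2002).

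\bibitem{NZ}
T.~Nakashima and A.~Zelevinsky, \emph{Polyhedral realizations of crystal bases for quantized Kac--Moody algebras}, Adv. Math. 131 (1997).

\bibitem{Park}
E.~Park, \emph{Braid group action on the extended crystal}, Adv. Math. 429 (2023).

\bibitem{ST}
P.~Seidel and R.~Thomas, \emph{Braid group actions on derived categories of coherent sheaves}, Duke Math. J. 108 (2001).

\end{thebibliography}

\end{document}
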